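\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ot}{\tilde{O}}

\title{Constant-Stretch Dynamic Distance Oracles without Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forster, Goranci, Nazari, and Skarlatos [ESA'23] showed that, for every constant $0<\rho<1$, weighted undirected graphs admit a fully dynamic distance oracle with stretch $(256/\rho^2)^{4/\rho}$, amortized update time $\Ot(n^\rho)$, and query time $\Ot(n^{\rho/8})$ against an oblivious adversary. Their proof imports a decremental distance oracle that is built on dynamic hopsets.

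We give a short, self-contained proof with the same guarantees. We show that their recursion only needs distance labels for paths with few edges, and that a single Bellman--Ford recurrence maintains such labels under deletions. In a separate section we also prove their general two-parameter trade-off from scratch.
\end{abstract}

\section{Introduction}

A fully dynamic distance oracle answers approximate distance queries in a graph whose edges are inserted and deleted over time. Its quality is measured by its update time, its query time, and its approximation factor, or \emph{stretch}. Forster, Goranci, Nazari, and Skarlatos~\cite{FGNS23} were the first to combine constant stretch with arbitrarily small polynomial update and query time.

Their proof has two layers. The outer one is a recursion: the old edges are handled by a decremental hub labeling, and the recently inserted edges are passed, together with the labels of their endpoints, to a smaller fully dynamic instance. Most of the difficulty lies in the inner layer, the labeling, which is extracted from the analysis of \L\k{a}cki and Nazari~\cite{LN22}. It runs the decremental Thorup--Zwick oracle of Roditty and Zwick~\cite{RZ12} on top of a hierarchy of dynamic hopsets, and so has to cope with the insertion of hopset edges into structures designed for deletions. This suggests a question:
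\begin{center}
\emph{Can the recursion be run on an elementary decremental data structure?}
\end{center}

\subsection{Our result}

We show that it can, and obtain a new proof of the main result of~\cite{FGNS23} (Corollary~1.1 there).

\begin{theorem}\label{thm:main}
For every constant $0<\rho<1$, weighted undirected graphs have a randomized fully dynamic distance oracle of stretch $(256/\rho^2)^{4/\rho}$ whose amortized update time is $\Ot(n^\rho)$ and whose query time is $\Ot(n^{\rho/8})$. The stretch bound always holds. The time bounds hold w.h.p.\ against an oblivious adversary.
\end{theorem}

The proof is contained in Section~\ref{sec:oracle}. From the literature it takes only Dijkstra's algorithm, search trees, and a Chernoff bound. It rests on two observations.

First, \emph{the recursion can do the work of the hopset}. In a phase of $\ell$ updates, the smaller instance already receives the labels of up to $2\ell$ endpoints, so it can afford those of $\ell$ further landmarks. Up to short detours, every path meets a landmark or an endpoint once in $h=\Ot(1+\min(m,n)/\ell)$ edges. Labels are therefore needed only for paths with $O(h)$ edges. Moreover, we may spend a factor $h$ on maintaining them, because rebuilding already costs $m/\ell$ per update.

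Second, \emph{with a factor $h$ to spend, labels are easy to maintain}. Give the vertices random levels, and store for every ball the vertices of highest level in it. These sets obey the Bellman--Ford recurrence, they rarely change as the balls shrink, and by the pigeonhole principle they form a hub labeling.

In~\cite{FGNS23}, Theorem~\ref{thm:main} is derived from a trade-off (Theorem~3.5 there) with stretch $(4k)^i$, update time $\Ot(1)^{ki}m^{3/(3i+1)}n^{4i/k}$, and query time $\Ot(1)^i n^{2i/k}$. Section~\ref{sec:oracle} gives the same stretch and query time with update time $\Ot(1)^i(mn)^{1/(i+1)}n^{3i/k}$, which is slower when $k$ is large compared with $i^2$. To cover all parameters, Section~\ref{sec:general} lets the recurrence use its own labels as shortcuts and reaches update time $\Ot(1)^{k+i}m^{2/(2i+1)}n^{3i/k}$. That section does contain a hopset argument, given in full. It is not needed for Theorem~\ref{thm:main}.

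\subsection{Related Work}

\paragraph{Sources of the ideas.}
The phases, the auxiliary graph, the query formula, and the recursion are those of~\cite{FGNS23}, which builds on~\cite{ACT14,FGH21}. Covering long paths by a hitting set and short ones by a bounded search is classical~\cite{UY91,RZ11}. Our landmarks hit sets of nearest neighbors, as in~\cite{RTZ05,ASZ20}, and adding the endpoints of deleted edges to such a set is a device of~\cite{KMP24}. Our labels are a variant of Thorup--Zwick bunches~\cite{TZ05}, propagated in the manner of Cohen's least-element lists~\cite{Coh97}. We count their changes as in~\cite{RZ12} and round weights as in~\cite{KS97}. What we contribute is the combination, which removes the need for a near-optimal decremental oracle.

Section~\ref{sec:general} also uses that Thorup--Zwick bunches form a hopset~\cite{EN19,HP19}, that estimates can be kept monotone when shortcuts appear~\cite{HKN18}, and that small scales can supply the shortcuts for large ones~\cite{Che18,LN22}.

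\paragraph{Deterministic oracles.}
Chuzhoy and Zhang~\cite{CZ23} obtain update time $O(n^\rho)$ with stretch $(\log\log n)^{2^{O(1/\rho^3)}}$. Haeupler, Long, and Saranurak~\cite{HLS24} reach stretch $2^{\operatorname{poly}(1/\rho)}$ with worst-case update time $O(n^\rho)$ and much faster queries than ours, by developing dynamic length-constrained expander hierarchies. The oracle of Kyng, Meierhans, and Probst Gutenberg~\cite{KMP24} and its simplification by Kyng, Meierhans, and Z\"ocklein~\cite{KMZ25} have subpolynomial update time but superconstant stretch.

\section{Preliminaries}

All graphs are undirected, have the same set $V$ of $n\ge2$ vertices, and have integer edge weights $w(e)\in[1,W]$. Auxiliary graphs may have parallel edges. Isolated vertices are not stored, so a graph with $m$ edges has size $O(m)$. An oracle has stretch $\beta$ if its answer for $s,t$ lies between $\dist(s,t)$ and $\beta\dist(s,t)$. Logarithms are to base~$2$, and $\Ot(1)$ denotes a fixed power of $\log(nW)$.

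The model is that of~\cite{FGNS23}. A fully dynamic algorithm starts with the empty graph, and $m$ bounds the number of edges at any time. A decremental algorithm starts with at most $m$ edges and receives only deletions; its total time includes initialization. The adversary is \emph{oblivious}: the updates do not depend on the random choices of the algorithm. W.h.p.\ means with probability $1-n^{-c}$, for any desired constant $c$, over polynomially many updates. We assume that the integer parameters $i,k\ge1$ are at most $\lceil\log n\rceil$, since lowering them to this value changes our time bounds by a factor of only $O(1)^i$.

\section{Fully Dynamic Distance Oracle}\label{sec:oracle}

Section~\ref{sec:reduction} shows that hop-bounded labels suffice for one step of the recursion. Section~\ref{sec:labels} maintains such labels, and Section~\ref{sec:recursion} chooses the parameters.

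\subsection{Reduction to a hop-bounded decremental labeling}\label{sec:reduction}

\begin{definition}
A \emph{link} of a vertex $v$ is a triple $(v,a,x)$ with $x\ge\dist(v,a)$; we call $a$ its \emph{hub} and $x$ its \emph{weight}. An \emph{$h$-hop labeling} of stretch $\alpha\ge1$ is a set of links, including all \emph{trivial} links $(v,v,0)$, such that the two ends of any walk with at most $h$ edges and length $d$ have links to a common hub of total weight at most $\alpha d$.

A decremental labeling reports all changes to its links. It has \emph{recourse} $\mu$ if every vertex receives a link at most $\mu$ times, counting its initial links.
\end{definition}

Reported weights can be rounded down to integers and capped at $nW$, and we assume that they are. The landmarks come from the following static lemma.

\begin{lemma}\label{lem:landmarks}
Given an integer $h\ge1$ and a graph with $m$ edges, one can compute in time $\Ot(mh)$ a set $R$ of $O(\min(m,n)\log n/h)$ vertices with this property: every simple path with $6h$ edges and length $d$ has a vertex that is joined to $R$ by a path with at most $h$ edges and length at most $d/6$.
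\end{lemma}

\begin{proof}
Let $K(v)$ consist of the $h$ vertices nearest to $v$, with ties broken by name, or of the whole component of $v$ if that is smaller. If $a\in K(v)$, then $a\in K(u)$ for every $u$ on a shortest path from $v$ to $a$. So all these sets are found in time $\Ot(mh)$ by running Dijkstra's algorithm from all sources with a common queue, where each vertex accepts and passes on only the first $h$ sources to reach it.

Build $R$ greedily, always adding the vertex that hits the most remaining sets $K(v)$ of size $h$. With $N\le2\min(m,n)$ stored vertices, each step hits at least an $h/N$ fraction of these sets, which gives the size bound.

The given path has a subpath with $h$ edges and length at most $d/6$. If $v$ is its first vertex, then $K(v)$ has size $h$ and lies within distance $d/6$ of $v$. A shortest path from $v$ to a vertex of $K(v)\cap R$ stays inside $K(v)$, so it has at most $h$ edges.
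\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\ell\ge1$ be an integer and $h=\lceil C\min(m,n)\log n/\ell\rceil$ for a large enough constant $C$. Suppose that we have
\begin{enumerate}
\item a decremental $16h$-hop labeling $\mathcal A$ with stretch $\alpha$, recourse $\mu$, and total time $T_{\mathcal A}$;
\item a fully dynamic oracle $\mathcal B$ with stretch $\beta$, amortized update time $t_{\mathcal B}$, and query time $Q_{\mathcal B}$ on graphs with at most $4\mu\ell$ edges and weights at most $nW$.
\end{enumerate}
Then there is a fully dynamic oracle with stretch $\frac43\alpha\beta$, amortized update time $\Ot((T_{\mathcal A}+mh)/\ell+\mu t_{\mathcal B})$, and query time $\Ot(\mu^2Q_{\mathcal B})$. If $\mathcal A$ is an $n$-hop labeling, the factor $\frac43$ and the term $mh$ can be dropped.
\end{lemma}

\begin{proof}
\textbf{Reduction.}
Divide the updates to the input graph $G$ into phases of length $\ell$. At the start of a phase, compute the set $R$ of Lemma~\ref{lem:landmarks}, which has size at most $\ell$, and start $\mathcal A$ on the current graph. An edge is \emph{old} if it has been present since then, and \emph{new} otherwise. Deletions of old edges are passed to $\mathcal A$. The \emph{terminals} are the vertices of $R$ and the endpoints of all edges inserted or deleted so far in the phase.

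Let $H$ consist of the new edges and, for each current link $(v,a,x)$ of a terminal $v$ with $a\ne v$, an edge $va$ of weight $x$. Maintain $H$ in a fresh copy of $\mathcal B$, whose answers we denote by $\delta_{\mathcal B}$. The answer to a query $s,t$ is
\begin{equation}\label{eq:query}
\min\{\,x+\delta_{\mathcal B}(p,q)+y \;:\; (s,p,x)\text{ and }(t,q,y)\text{ are links}\,\}.
\end{equation}
The updates received by $\mathcal A$ depend only on the input, and those received by $\mathcal B$ only on the input and on $\mathcal A$. So both face an oblivious adversary.

\medskip\noindent\textbf{Correctness.}
No link and no edge of $H$ underestimates a distance in $G$, so neither does~\eqref{eq:query}.

For the upper bound, split a shortest path from $s$ to $t$ into blocks of $6h$ edges and a remainder with fewer edges. A block without a terminal consists of old edges, so Lemma~\ref{lem:landmarks} gives a path from it to $R$ in the graph at the start of the phase. Follow this path up to its first terminal. Each edge traversed has an endpoint that is not a terminal, so it has not been deleted. Add the trip to this terminal and back to the block. Doing so for all such blocks yields a walk of length $d\le\frac43\dist_G(s,t)$ in which every block has at most $8h$ edges and contains a terminal.

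Cut the walk at every visit to a terminal; the first and last piece may have no edges. Each piece is a single new edge or consists of at most $16h$ old edges. Replace each piece of the second kind by links from its two ends to a common hub. The result has total weight at most $\alpha d$, begins with a link $(s,p,x)$, and ends with a link $(t,q,y)$. Everything in between is a new edge or a link of a terminal, and so forms a walk from $p$ to $q$ in $H$ (with $p=q$ if there is only one piece). Hence $x+\dist_H(p,q)+y\le\alpha d$, and~\eqref{eq:query} is at most $\alpha\beta d$.

With an $n$-hop labeling, take $R=\emptyset$ and cut the shortest path itself.

\medskip\noindent\textbf{Update and query time.}
A phase has at most $3\ell$ terminals. So at most $\ell+3\mu\ell\le4\mu\ell$ edges are ever inserted into $H$, and the phase costs $\Ot(T_{\mathcal A}+mh+\mu\ell t_{\mathcal B})$. Charge this to the $\ell$ updates of the preceding phase. In the first phase there are no old edges, so $H=G$ and the amortized cost is $\Ot(t_{\mathcal B})$. A query makes at most $\mu^2$ calls to $\mathcal B$.
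\end{proof}

\subsection{Decremental hop-bounded labeling}\label{sec:labels}

Give each stored vertex an independent random \emph{level} in $\{0,\dots,k-1\}$, which is at least $j$ with probability $n^{-j/k}$. For a nonempty vertex set $X$, let $\Top X$ be the set of vertices of highest level in $X$.

\begin{lemma}\label{lem:top}
For some $\gamma=O(kn^{1/k}\log n)$, the following hold for nonempty vertex sets.
\begin{enumerate}
\item If $X_0\subseteq X_1\subseteq\dots\subseteq X_k$, then $\Top X_j\subseteq\Top X_{j+1}$ for some $j<k$.
\item If a set $X$ shrinks over time, independently of the levels, then w.h.p.\ at most $\gamma$ vertices ever belong to $\Top X$. Each of them enters and leaves $\Top X$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The highest level is nondecreasing along the chain. There are $k+1$ sets and $k$ levels, so it is the same for two consecutive sets.

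(2) A vertex stays in $\Top X$ until it leaves $X$. Order the vertices so that $X$ is a prefix at all times. A vertex of level $j$ can belong to $\Top X$ only if it precedes all vertices of higher level. For $j<k-1$, scan the vertices of level at least $j$ in this order. Each has level greater than $j$ with probability $n^{-1/k}$, independently, so w.h.p.\ one of the first $O(n^{1/k}\log n)$ does, if there are that many. By a Chernoff bound, level $k-1$ has w.h.p.\ only $O(n^{1/k}\log n)$ vertices altogether.
\end{proof}

\begin{lemma}\label{lem:labels}
For every integer $h\ge1$ there is a decremental $h$-hop labeling of stretch $3k$ that w.h.p.\ has recourse $\Ot(n^{1/k})$ and total time $\Ot(mhn^{1/k})$.
\end{lemma}

\begin{proof}
\textbf{Construction.}
For each power $q\in[1,2nW]$ of $5/4$, let $w_q(e)=\lceil6h\,w(e)/q\rceil$, and let $B_q(v,r)$ be the set of vertices within $w_q$-distance $r$ of $v$. We maintain the table
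\[
T_q(v,r)=\Top B_q(v,r),\qquad r=0,1,\dots,6hk.
\]
The links of $v$ are $(v,a,jq)$ for all $q$, all $0\le j\le k$, and all $a\in T_q(v,6hj)$. They are valid because a path of $w_q$-length at most $6hj$ has length at most $jq$.

\medskip\noindent\textbf{Stretch.}
Let $u\ne v$ be joined by a walk with at most $h$ edges and length $d$. We may assume that it is a simple path, so that some $q$ lies in $[\frac65d,\frac32d)$. The $w_q$-length of the path is at most $6hd/q+h\le6h$, and therefore
\[
B_q(u,0)\subseteq B_q(v,6h)\subseteq B_q(u,12h)\subseteq B_q(v,18h)\subseteq\cdots.
\]
By Lemma~\ref{lem:top}(1), the vertices $u$ and $v$ have links of weights $jq$ and $(j+1)q$, in some order, to a common hub, where $j<k$. The total weight is at most $2kq\le3kd$.

\medskip\noindent\textbf{Recourse and time.}
Balls only shrink, so by Lemma~\ref{lem:top}(2) each entry gains and loses at most $\gamma$ vertices in total. This bounds the recourse. Since $\Top(X\cup Y)=\Top(\Top X\cup\Top Y)$, the table satisfies
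\begin{equation}\label{eq:bf}
T_q(v,r)=\Top\Bigl(\{v\}\cup\bigcup_{e=vu:\ w_q(e)\le r}T_q\bigl(u,r-w_q(e)\bigr)\Bigr).
\end{equation}
Each entry keeps the union in~\eqref{eq:bf} as a multiset, in a search tree ordered by level. Initially and after each deletion, we update the entries in order of increasing $r$, visiting only those whose multiset has changed. For each $q$, deleting an edge removes at most $\gamma$ elements from each of $O(hk)$ multisets, and a change to $T_q(v,r)$ is passed to at most $\deg(v)$ multisets. The total time is thus $\Ot(mhk\gamma)$.
\end{proof}

\subsection{The recursion}\label{sec:recursion}

\begin{theorem}\label{thm:tradeoff}
For all integers $i,k\ge1$ there is a fully dynamic distance oracle of stretch $(4k)^i$ that w.h.p.\ has amortized update time $\Ot(1)^i(mn)^{1/(i+1)}n^{3i/k}$ and query time $\Ot(1)^in^{2i/k}$.
\end{theorem}

\begin{proof}
Let $\Phi(x)=x\min(x,n)$, so that $\Phi(cx)\le c^2\Phi(x)$ for $c\ge1$. By induction on $i\ge0$ we construct an oracle $\mathcal B_i$ with stretch $(4k)^i$, update time $\Ot(1)^{i+1}\Phi(m)^{1/(i+1)}n^{3i/k}$, and query time $\Ot(1)^{i+1}n^{2i/k}$. The oracle $\mathcal B_0$ runs Dijkstra's algorithm from every stored vertex after each update.

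For $i\ge1$, let $z\in[1,m]$ satisfy $\Phi(z)=\Phi(m)^{i/(i+1)}$. Apply Lemma~\ref{lem:reduction} with $\ell=\lceil z\rceil$ to $\mathcal B_{i-1}$ and the labeling of Lemma~\ref{lem:labels}, for which $\mu=\Ot(n^{1/k})$. The stretch grows by a factor $\frac43\cdot3k=4k$ and the query time by a factor $\Ot(n^{2/k})$. Since $h=\Ot(\min(m,n)/\min(\ell,n))$, the first term of the update time is
\[
\Ot(n^{1/k})\cdot mh/\ell\le\Ot(n^{1/k})\cdot\Phi(m)/\Phi(\ell)\le\Ot(n^{1/k})\cdot\Phi(m)^{1/(i+1)}.
\]
The second is
\[
\mu\cdot\Ot(1)^{i}\,\Phi(4\mu\ell)^{1/i}\,n^{3(i-1)/k}\le\mu(8\mu)^2\cdot\Ot(1)^{i}\,\Phi(m)^{1/(i+1)}\,n^{3(i-1)/k}.
\]
Both are within the claimed bound. All weights in the recursion are at most $n^iW$, so their logarithms remain $\Ot(1)$.

We may assume that the claimed update time is polynomial in $n$, as otherwise $\mathcal B_0$ suffices. The time analysis then invokes Lemma~\ref{lem:top}(2) polynomially often, and a union bound applies. The stretch analysis never invokes it.
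\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $i=\lfloor15/(4\rho)\rfloor$ and $k=\lceil60/\rho^2\rceil$. Then $i\le4/\rho$ and $4k\le256/\rho^2$, which gives the stretch. We have $i/k\le\rho/16$, which gives the query time. As $m\le n^2$, the exponent of $n$ in the update time is at most $3/(i+1)+3i/k\le\frac45\rho+\frac3{16}\rho<\rho$.
\end{proof}

\section{The General Trade-off}\label{sec:general}

Since $2/(2i+1)\le3/(3i+1)$, the following theorem implies Theorem~3.5 of~\cite{FGNS23}, whose remaining case $i=0$ is recomputation from scratch.

\begin{theorem}\label{thm:general}
For all integers $i,k\ge1$ there is a fully dynamic distance oracle of stretch $(4k)^i$ that w.h.p.\ has amortized update time $\Ot(1)^{k+i}m^{2/(2i+1)}n^{3i/k}$ and query time $\Ot(1)^in^{2i/k}$.
\end{theorem}

To prove it we remove the factor $h$ from Lemma~\ref{lem:labels}. We let the recurrence travel along links of smaller weight, and we force its entries to shrink even when new links appear.

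\begin{lemma}\label{lem:unbounded}
There is a decremental $n$-hop labeling with stretch $4k$, recourse $\Ot(n^{1/k})$, and total time $\Ot(1)^kmn^{3/k}$. It may stop and report failure, but w.h.p.\ it does not.
\end{lemma}

\begin{proof}
Use the levels and the bound $\gamma$ of Section~\ref{sec:labels}. Write $\lev v$ for the level of $v$, $\lev X$ for the highest level in $X$, and $B(v,r)$ for the ball of radius $r$ around $v$. Obtain $\cl X$ from $X$ by adding all vertices of level less than $\lev X$ and, if $|\Top X|>\gamma$, also all vertices of level $\lev X$. This operator is monotone and idempotent, and it preserves the highest level. Moreover,
\begin{equation}\label{eq:closure}
Y\subseteq\cl X,\quad\lev Y=\lev X,\quad|\Top X|\le\gamma\qquad\Longrightarrow\qquad\Top Y\subseteq\Top X.
\end{equation}
Set
\[
\lambda=2^{1/(4k)},\qquad\epsilon=\frac1{100k\log(2nW)},\qquad\theta_j=\epsilon^{2(k-j)},\qquad\eta=\theta_0/4.
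\]
The \emph{radii} are the powers of $\lambda^{1/\lceil1/\eta\rceil}$ in $[1,2knW]$. There are $\Ot(1)^k$ of them, and consecutive ones differ by a factor of at most $1+\eta$.

\medskip\noindent\textbf{Construction.}
We keep a vertex set $T(v,r)$ for each vertex $v$ and radius $r$, initially containing all stored vertices. For other values $s\ge0$, let $T(v,s)$ be the entry at the largest radius below $s$, or $\{v\}$ if $s<1$.

Call $(v,x)$ \emph{stable} if $x,\lambda x,\lambda^2x$ are radii and the entries of $v$ at these radii have the same highest level. For a stable pair we report failure if $|\Top T(v,\lambda x)|>\gamma$. Otherwise it supplies the links $(v,a,x)$ for $a\in\Top T(v,x)$. Only the trivial links and those whose weight is a power of $\lambda$ are output.

Every link $(y,a,x)$, trivial or not, gives an \emph{arc} $a\to z$ of weight $x+w(yz)$ for each edge $yz$. If $a\ne y$, it also gives an arc $y\to a$ of weight $x$. Such an arc is \emph{usable} at radius $r$ if its weight is at most $r$ and $x\le r/2$. Initially and after each deletion, in order of increasing $r$, we set
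\begin{equation}\label{eq:rule}
T(v,r)\gets T(v,r)\cap\cl\Bigl(\{v\}\cup\bigcup_{\text{usable }v\to u\text{ of weight }c}T(u,r-c)\Bigr).
\end{equation}
As $\lambda^2<2$, the union depends only on entries of smaller radius.

\medskip\noindent\textbf{The invariant and its consequences.}
For $d=\dist(v,a)$, let
\[
\varphi(v,a)=d\,\bigl(1+\epsilon\log(2d)-\theta_{\lev v}\bigr),
\]
with $\varphi(v,a)=d$ if $d\in\{0,\infty\}$. Then $d\le\varphi(v,a)\le\lambda d$, and for $1\le d\le nW$ the expression increases in $d$ with slope at most $2$. We will show that
\begin{equation}\label{eq:invariant}
\{a:\varphi(v,a)\le r\}\subseteq T(v,r)\subseteq\cl B(v,r).
\end{equation}
First we draw three consequences. They use~\eqref{eq:invariant} only up to radius $\lambda^2x$, $2\delta$, and $2k\delta$, respectively.

\smallskip\noindent
(a) \emph{Links of weight $x$ are valid, and $(v,x)$ causes failure only if $|\Top B(v,\lambda x)|>\gamma$.}

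We have $T(v,x)\subseteq\cl B(v,x)$, $B(v,x)\subseteq T(v,\lambda x)$, and $B(v,\lambda x)\subseteq T(v,\lambda^2x)$. So for a stable pair both balls have the same highest level as the three entries, and the claim about failure follows from~\eqref{eq:closure}. Without failure, $\Top B(v,x)\subseteq\Top T(v,\lambda x)$ has size at most $\gamma$, and~\eqref{eq:closure} gives $\Top T(v,x)\subseteq B(v,x)$.

\smallskip\noindent
(b) \emph{If $0<\delta=\dist(y,a)<\infty$ and $a\in\Top B(y,\lambda^4\delta)$, then $(y,a,x)$ is a link for every radius $x\in[\varphi(y,a),\lambda^2\delta]$. This interval contains a power of $\lambda$.}

By~\eqref{eq:invariant}, the entries of $y$ at $x,\lambda x,\lambda^2x$ all contain $a$ and no vertex of higher level. The interval contains $[\lambda\delta,\lambda^2\delta]$.

\smallskip\noindent
(c) \emph{Vertices $y\ne y'$ at distance $\delta<\infty$ have output links of total weight at most $4k\delta$ to a common hub of level at least $\lev y$.}

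Let $r_0=0$ and $r_{s+1}=\lambda^4(r_s+\delta)$, so that $r_k\le k\lambda^{4k}\delta=2k\delta$. Let $X_s$ be the ball of radius $r_s$ around $y$ for even $s$, and around $y'$ for odd $s$. Then $X_{s+1}$ contains the ball of radius $\lambda^4r_s$ around the center of $X_s$. Lemma~\ref{lem:top}(1) gives $s<k$ and $a\in\Top X_s\subseteq\Top X_{s+1}$, and $\lev a\ge\lev y$ because $y\in X_s$. The two centers are within distance $r_s$ and $r_s+\delta$ of $a$. So each has an output link to $a$, trivial or given by~(b), and the total weight is at most $\lambda^2(2r_s+\delta)\le2r_k$.

\smallskip
Given~\eqref{eq:invariant}, the stretch follows from~(a) and~(c), and the failure probability from~(a) and Lemma~\ref{lem:top}(2).

\medskip\noindent\textbf{Proof of the invariant.}
We use induction on time and then on $r$. By~(a), a usable arc $v\to u$ has weight at least $\dist(v,u)$, which gives the right inclusion.

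For the left one, let $a\ne v$ satisfy $\varphi(v,a)\le r$, and put $d=\dist(v,a)$. Since $\varphi$ never decreases over time, $a$ belongs to $T(v,r)$ before~\eqref{eq:rule} is applied. It suffices to find an arc $v\to u$ of weight $c$, coming from a link of weight at most $d/2$, with
\begin{equation}\label{eq:progress}
c+\varphi(u,a)\le\varphi(v,a)-2\eta d.
\end{equation}
Indeed, then $\varphi(u,a)\le2d$ and so $c+(1+\eta)\varphi(u,a)\le r$. Thus the arc is usable, and $a\in T(u,r-c)$ by induction. Let $j=\lev v$ and $\sigma=2\theta_jd/\epsilon$. Note that $\sigma\le2\epsilon d\le d/(50k)$ and $\theta_j\ge4\eta$. In particular, the appeals to~(b) and~(c) below concern radii smaller than $r$.

\emph{Case 1: $B(v,3\sigma)$ contains a vertex of level greater than $j$.} By~(c) there is a link $(v,u,c)$ with $\lev u>j$ and $c\le12k\sigma\le d/2$. As $\dist(u,a)\le d+c$, its arc $v\to u$ satisfies
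\begin{align*}
c+\varphi(u,a)&\le\varphi(v,a)+3c-(\theta_{j+1}-\theta_j)d\\
&\le\varphi(v,a)-\theta_jd\,(\epsilon^{-2}-1-72k/\epsilon)\le\varphi(v,a)-\theta_jd.
\end{align*}

\emph{Case 2: it does not.} On a shortest path from $v$ to $a$, let $y$ be the last vertex within distance $\sigma$ of $v$, let $z$ be the next vertex, and put $\Delta=\dist(v,z)>\sigma$. Then $v\in\Top B(y,2\sigma)$. So there is a link $(y,v,x)$, trivial or given by~(b), with $x\le(1+\eta)\varphi(y,v)\le d/2$. Since $2\dist(y,v)\le d$, its arc $v\to z$ has weight $c\le\Delta(1+\epsilon\log d)+2\eta d$. Adding $\varphi(z,a)\le(d-\Delta)(1+\epsilon\log(2d))$ gives
\[
c+\varphi(z,a)\le\varphi(v,a)+\theta_jd-\epsilon\Delta+2\eta d\le\varphi(v,a)-\theta_jd+2\eta d.
\]
In both cases~\eqref{eq:progress} holds.

\medskip\noindent\textbf{Recourse and time.}
Every entry is an intersection of fixed points of $\cl$, and hence is one itself. We store it as its highest level together with its top set, or with a flag if that set has more than $\gamma$ vertices. Entries only shrink, so this description undergoes $O(k\gamma)$ single-element changes in total. The three levels that define the stability of $(v,x)$ change at most $3k$ times, and in between its at most $\gamma$ links only disappear. So each pair supplies $O(k\gamma)$ links over time. Only $\Ot(1)$ radii are powers of $\lambda$, which gives the recourse.

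It also follows that $\Ot(1)^km\gamma$ arcs are ever created. Each feeds $\Ot(1)^k$ entries and passes $O(k\gamma)$ changes to each of them. As in Lemma~\ref{lem:labels}, an entry keeps the descriptions of its inputs in a search tree and is visited only when they change. Applying~\eqref{eq:rule} and updating the links then costs $\Ot(\gamma)$ per change, for a total of $\Ot(1)^km\gamma^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Repeat the induction of Theorem~\ref{thm:tradeoff}, using Lemma~\ref{lem:unbounded} and the last sentence of Lemma~\ref{lem:reduction}. The oracle $\mathcal B_0$ has update time $\Ot(m^2)$. In step $i$ take $\ell=\lceil m^{(2i-1)/(2i+1)}\rceil$. Then $T_{\mathcal A}/\ell\le\Ot(1)^km^{2/(2i+1)}n^{3/k}$ and
\[
\mu\,(4\mu\ell)^{2/(2i-1)}\le\mu(8\mu)^2\,m^{2/(2i+1)}=\Ot(n^{3/k})\,m^{2/(2i+1)},
\]
which gives the update time. Stretch and query time grow as before. If any labeling reports failure, which w.h.p.\ never happens, we answer all further queries by running Dijkstra's algorithm on the input graph.
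\end{proof}

\end{document}
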